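\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\norm}[1]{\|#1\|}

\title{Fractional Decompositions of Random Hypergraphs into Cliques of Unbounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

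\begin{abstract}
We determine the sharp threshold for $G^{(k)}(n,p)$ to admit a fractional $K_r^{(k)}$-decomposition, where $k$ is fixed and $r$ may grow with $n$, up to $\exp((\log n)^{1/100})$. The threshold is the point at which the expected number of cliques containing a given edge reaches $\max\{\log(p\binom nk),\,2\binom rk\}$.

The first term comes from edges which lie in no clique, and for fixed $r$ it gives the threshold conjectured by Joos and Smith. The second term is a global obstruction, which takes over for larger cliques: there must be twice as many cliques as edges. In particular, we determine for which $r$ the graph $G(n,1/2)$ has a fractional $K_r$-decomposition. The proof combines message passing on a random tree with an $\ell^1$-expansion property of the edge--clique incidence matrix.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r^{(k)}$-decomposition} of a $k$-uniform hypergraph (\emph{$k$-graph}) $G$ partitions its edges into copies of the complete $k$-graph on $r$ vertices, which we call \emph{cliques}. For large complete hosts, the existence problem was settled by Wilson~\cite{Wilson} for graphs and by Keevash~\cite{Keevash} in general. Much of the progress on other hosts, including the proof of Nash-Williams' conjecture by Delcourt and Postle~\cite{DP}, passes through the linear relaxation. A \emph{fractional $K_r^{(k)}$-decomposition} gives the cliques non-negative weights so that the cliques containing any one edge have total weight $1$.

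Yuster~\cite{Yuster} asked when $G(n,p)$ has a fractional triangle decomposition with high probability (w.h.p.). Delcourt, Kelly, and Postle~\cite{DKP} showed that $p\ge n^{-1/3+o(1)}$ suffices, and Mahabaduge and Simkin~\cite{MS} lowered this to $n^{-4/11+o(1)}$. To describe the later results for the binomial random $k$-graph $G^{(k)}(n,p)$, write
\[
q:=\binom rk,\qquad N:=p\binom nk,\qquad \mu:=\binom{n-k}{r-k}p^{q-1}.
\]
Thus $N$ is the expected number of edges, $\mu$ is the expected number of cliques containing a given edge, and $N\mu/q$ is the expected number of cliques. For fixed $k$ and $r$, Joos and Smith~\cite{JS} proved that a fractional decomposition exists w.h.p.\ when $\mu\ge n^{\eps}$. Tran~\cite{Tran} proved that $\mu\ge C_{k,r}\log n$ suffices, and obtained the same order for random subgraphs of dense hosts. Edges lying in no clique disappear at $\mu\sim\log N$, and the following was conjectured in~\cite{JS}, extending the triangle case from~\cite{MS}.

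\begin{conjecture}[Joos and Smith~\cite{JS}]\label{conj}
Fix $r>k\ge2$ and $\eps>0$. If $\mu\ge(1+\eps)\log N$ and $N\to\infty$, then w.h.p.\ $G^{(k)}(n,p)$ admits a fractional $K_r^{(k)}$-decomposition.
\end{conjecture}

All of these results concern cliques of bounded size, and so locate the threshold only among polynomially small $p$. In denser random graphs the interesting cliques are larger, and they behave differently. For example, Acan and Kahn~\cite{AK} disproved a conjecture of Alon and Spencer by showing that edge-disjoint cliques of nearly maximum size cover only a vanishing proportion of $G(n,1/2)$; see also~\cite{GM}. Our main result finds the fractional threshold for bounded and unbounded cliques at once.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\eps>0$. Let $r=r(n)$ and $p=p(n)$ satisfy $k<r\le\exp((\log n)^{1/100})$ and $N\to\infty$, and put
\[
\mu^*:=\max\Big\{\log N,\ 2\binom rk\Big\}.
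\]
\begin{enumerate}[\rm(i)]
\item If $\mu\ge(1+\eps)\mu^*$, then w.h.p.\ $G^{(k)}(n,p)$ admits a fractional $K_r^{(k)}$-decomposition.
\item If $\mu\le(1-\eps)\mu^*$, then w.h.p.\ it does not.
\end{enumerate}
\end{theorem}

For fixed $r$ this gives Conjecture~\ref{conj}, and so it contains the theorem of Joos and Smith and the complete-host case of Tran's theorem. It also shows exactly how far the conjecture extends. Uncovered edges determine the threshold while $\binom rk\le(\frac k2+o(1))\log n$, and they cease to do so beyond this point.

If $p\le1-\exp(-(\log n)^{1/200})$, then the upper bound on $r$ can be dropped, since for larger $r$ both $\mu$ and the expected number of cliques tend to zero. For constant $p$, the case $2q<\log N$ forces $\mu=\Omega(n)$. We therefore obtain the following.

\begin{corollary}
Fix $k\ge2$, $p\in(0,1)$ and $\eps>0$, and let $r=r(n)>k$ be arbitrary. Then w.h.p.\ $G^{(k)}(n,p)$ admits a fractional $K_r^{(k)}$-decomposition if $\binom nrp^{\binom rk}\ge(2+\eps)p\binom nk$, and w.h.p.\ it does not if $\binom nrp^{\binom rk}\le(2-\eps)p\binom nk$.
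\end{corollary}

We now state the three lemmas from which Theorem~\ref{thm:main} follows, and give an overview in Section~\ref{sec:overview}. Section~\ref{sec:local} describes the local structure of the cliques, and Section~\ref{sec:tree} solves the problem on a random tree. The lemmas are proved in Sections~\ref{sec:transfer} and~\ref{sec:exp}, and the theorem in Section~\ref{sec:final}.

\subsection{The key lemmas}

Let $G\sim G^{(k)}(n,p)$ and let $\cK$ be its set of cliques. We view a clique both as a set of $r$ vertices and as a set of $q$ edges. Let $B$ be the incidence matrix, with rows indexed by $E(G)$ and columns by $\cK$. For $y\in\R^{E(G)}$ write $y(K):=\sum_{e\in K}y_e$, so that $B^{\top}y=(y(K))_{K\in\cK}$. By Farkas' lemma, $G$ has a fractional decomposition if and only if $B^\top y\ge0$ implies $\sum_ey_e\ge0$. Put
\[
L:=\log n,\qquad \Gamma:=\exp(L^{0.02}),\qquad \theta:=n^{-3}+\exp(L^{0.6})\,Ne^{-(1-\eps/5)\mu}.
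\]
Note that $\log q=O(L^{0.01})$, so every fixed power of $qL$ is at most $\Gamma$. Say that $p$ is \emph{moderate} if $L/2\le\mu\le100k(q+L)$.

\begin{lemma}\label{lem:approx}
Suppose $p$ is moderate and $\mu\ge(1+\eps)\mu^*$. With probability $1-O(\theta)$ there is $w\in\R^{\cK}$ with $w_K\ge\Gamma^{-2}$ for all $K$ and $\norm{Bw-\one}_\infty\le\exp(-L^{0.69})$.
\end{lemma}

\begin{lemma}\label{lem:exp}
Suppose $p$ is moderate and $\mu\ge(1+\eps)\mu^*$. With probability $1-O(\theta)$, every $y\in\R^{E(G)}$ satisfies $\norm{B^\top y}_1\ge\exp(-L^{0.63})\norm y_1$.
\end{lemma}

\begin{lemma}\label{lem:dual}
Suppose $p$ is moderate and $\mu\le(1-\eps)2q$. Then w.h.p.\ there is $z\in\R^{E(G)}$ with $B^\top z\ge0$ and $\sum_ez_e<0$.
\end{lemma}

\subsection*{Notation}
We assume that $\eps\le1/2$ and that $n$ is large. We fix $\eta,\delta>0$ sufficiently small in terms of $\eps$. The positive constants $c,C$, and those implicit in asymptotic notation, depend only on $k,\eps,\eta,\delta$. We write $\norm\cdot$ for the spectral norm of a matrix, and $\norm Y_{(s)}:=(\E|Y|^s)^{1/s}$ for a random variable $Y$. Rounding is ignored where it does not matter.

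\section{Proof overview}\label{sec:overview}

\textbf{The idea:} A fractional decomposition is a non-negative dependency among the centred columns of $B$. By Wendel's theorem~\cite{Wendel}, independent symmetric vectors in general position in $\R^N$ acquire such a dependency when there are about $2N$ of them. This suggests the condition $\mu>2q$.

\textbf{Problem 1:} The columns of $B$ are far from independent, since they are all determined by $G$. Moreover, when $\mu=O(q)$, no small perturbation of the uniform weighting is a solution.

\textbf{Solution:} Locally, the cliques form a Poisson branching process. On this tree we run a non-linear message passing scheme, in the spirit of approximate message passing~\cite{DMM}, which Bayati, Lelarge, and Montanari~\cite{BLM} used to prove universality of polytope phase transitions. One recursion gives clique weights when $\mu>2q$ and a dual certificate when $\mu<2q$.

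\textbf{Problem 2:} The local rule fails at some edges, because of short cycles and atypical degrees.

\textbf{Solution:} We show that the failures form small clusters whose neighbourhoods are trees, and we push the errors outwards from them. This gives Lemma~\ref{lem:approx}.

\textbf{Problem 3:} No local rule gives an exact solution.

\textbf{Solution:} Lemma~\ref{lem:exp} says that every sufficiently small error can be removed. We prove it first for a denser random $k$-graph by a spectral argument, and then transfer it to $G$ by sprinkling. The local structure confines the almost-null vectors of $B^\top$ to a very small set, over which we have uniform concentration. Here we use symmetrisation and contraction, as in work on $\ell^1$-embeddings~\cite{Tal,CP}.

\section{Local structure}\label{sec:local}

\subsection{Overlapping cliques}

\begin{fact}\label{fact:overlap}
Suppose $1\le\mu\le\exp(L^{0.55})$ and put $m_i:=\binom{n-i}{r-i}p^{q-\binom ik}$. Then $p\ge n^{-2/(r+k-1)}$ and $p^{q-1}\le n^{-(1-o(1))(r-k)}$, and $m_i\le n^{-\min\{i-k,r-i\}/(5k)}$ for $k<i<r$.
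\end{fact}

\begin{proof}
We have $n^{-(r-k)}\le p^{q-1}\le(\mu r/n)^{r-k}$. Also $\binom ik-1=\sum_{j=k}^{i-1}\binom j{k-1}$, where $\binom j{k-1}/j$ is non-decreasing and at least $1$. Hence $q-1\ge(r-k)(r+k-1)/2$, and
\[
\omega:=i-k-(r-k)\frac{\binom ik-1}{q-1}\ge i-k-\frac{(i-k)(i+k-1)}{r+k-1}=\frac{(i-k)(r-i)}{r+k-1}\ge\frac{\min\{i-k,r-i\}}{4k}.
\]
The two bounds on $p^{q-1}$ give $m_i\le\mu r^{i-k}n^{-\omega}$ and $m_i\le(\mu r)^{r-i}(\mu r/n)^{\omega}$, respectively. Use the first if $i-k\le r-i$, and the second otherwise.
\end{proof}

In particular, whenever $\mu\ge1$ we have $p\ge n^{-1/2}$, and so $L\le\log N\le kL$.

\begin{fact}\label{fact:janson}
Suppose $\mu\le\exp(L^{0.55})$. Let $W\subseteq[n]$ have size at most $\exp(L^{0.9})$, and let $J\subseteq\binom Wk$. Consider the event that there is no $r$-set $K$ with $K\cap W\in J$ all of whose other $k$-subsets are edges. This event is independent of $G[W]$ and has probability at most $(1+n^{-c})e^{-\mu|J|}$.
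\end{fact}

\begin{proof}
The expected number of such $K$ is $(1-O(r|W|/n))\mu|J|$. By Janson's inequality~\cite{JLR}, it suffices to show that the expected number of pairs $K\ne K'$ sharing a vertex outside $W$ is at most $n^{-c}$. This is increasing in $p$, so assume $\mu\ge1$. Fix $K$ and $K'\cap W$. The sets $K'$ sharing $i-k<r-k$ vertices with $K\setminus W$ contribute at most $\binom{r-k}{i-k}m_i$. If $K'\setminus W=K\setminus W$, then $K'$ needs at least $\binom{r-1}{k-1}-1\ge q/r$ further edges. The total is at most $|J|^2\mu\big(\sum_{k<i<r}\binom{r-k}{i-k}m_i+p^{q/r}\big)\le n^{-c}$, by Fact~\ref{fact:overlap}.
\end{proof}

\subsection{The structure lemmas}

A family of cliques defines a bipartite incidence graph with $E(G)$. Paths, cycles and distances refer to this graph, and the length of a path or cycle is its number of cliques. The \emph{$R$-ball} around $e$ consists of the cliques containing an edge at distance less than $R$ from $e$, together with their edges. The \emph{degree} $d(e)$ is the number of cliques of the family containing $e$.

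Let $\cT$ be the random incidence tree rooted at an edge $o$, in which every edge has a $\mathrm{Poisson}(\mu)$ number of child cliques and every clique has $q-1$ child edges. Edges and cliques, in $\cT$ and in $G$, may carry independent random marks.

Put $b:=1000k^2$ and $\rho:=L^{0.85}$, and let $r_0$ be sufficiently large in terms of $k$. Call $r$ \emph{large} if $r\ge r_0$ and \emph{small} otherwise. If $r$ is large, two distinct cliques are \emph{twins} if they share at least $r-b$ vertices; if $r$ is small, there are no twins. Let $\cK^\circ$ be the set of cliques without a twin, and let $\cH$ be a maximal subfamily of $\cK^\circ$ with no cycle of length at most $\rho$, chosen by a fixed rule. An edge is \emph{damaged} if it lies in a clique of $\cK\setminus\cH$.

\begin{lemma}\label{lem:codeg}
Suppose $L/2\le\mu\le\exp(L^{0.55})$. With probability at least $1-n^{-100k}$, every edge lies in at most $\Gamma\mu$ cliques and every set of $k+1$ vertices lies in at most $\Gamma$ cliques.
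\end{lemma}

\begin{lemma}\label{lem:limit}
Suppose $p$ is moderate, and condition on one $k$-set, or two disjoint $k$-sets, being edges. Their $\rho$-balls in $\cK$ are within total variation distance $n^{-c}$ of independent copies of the $\rho$-ball of $\cT$.
\end{lemma}

\begin{lemma}\label{lem:girth}
Suppose $p$ is moderate and $1\le R\le L^{0.75}$. Let $\cB$ be a property of marked $R$-balls which holds at the root of $\cT$ with probability at most $\exp(-L^{0.9})$. Call an edge \emph{flagged} if it is damaged or its $R$-ball in $\cH$ has property $\cB$. With probability at least $1-n^{-4}-2Ne^{-(1-\eps/10)\mu}$, the following hold in $\cH$.
\begin{enumerate}[\rm(H1)]
\item All degrees lie between $\delta\mu$ and $2000k\mu$.
\item Any set of flagged edges in a $(\rho/2)$-ball with pairwise distances greater than $20R$ has size $O(L^{0.1})$.
\end{enumerate}
\end{lemma}

\subsection{The exploration}

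Assume that $L/2\le\mu\le\exp(L^{0.55})$. For large $r$, a \emph{link} on a clique $K$ is a pair $(u,S)$ with $u\notin K$, $S\subseteq K$ and $|S|=r-b$, such that every $k$-subset of $S\cup\{u\}$ containing $u$ is an edge. Each vertex outside $K$ of a twin of $K$ gives a link. Since $\binom{r-1}{k-1}=qk/r$, Fact~\ref{fact:overlap} shows that, for any $C'=C'(k)$ and $r_0$ large enough,
\begin{equation}\label{eq:link}
nr^b\,p^{\binom{r-b}{k-1}-C'}\le n^{-0.8}.
\end{equation}
Let $\cG$ be the event that
\begin{enumerate}[(a)]
\item no edge lies in $1000k\mu$ cliques which are pairwise disjoint outside it;
\item if $r$ is large, distinct cliques which are not twins share at most $b$ vertices;
\item if $r$ is large, each clique $K$ lies with all its twins in a set $K^+$ of at most $r+b$ vertices.
\end{enumerate}
The expected numbers of violations are at most $n^k\mu^j/j!$ with $j=1000k\mu$, at most $n^k\mu\sum_{b<i<r-b}\binom rim_i$, and at most $n^k\mu n^{-0.8b}$, respectively. Hence $\Prob(\cG)\ge1-n^{-150k}$.

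Fix one root, or two disjoint roots, in $\binom{[n]}k$ and condition on their being edges. Fix a depth $\ell$, where either $\ell=1$, or $\ell\le3\rho$ and $p$ is moderate. We build a list of cliques. At any time, $F$ consists of the roots and the edges of listed cliques, and $W$ is its vertex set. A clique is \emph{redundant} if it is listed, if it is a twin of a listed clique, or if $r$ is small and all its edges lie in $F$. We process the edges $f\in F$ of depth less than $\ell$ in breadth-first order, making all choices by a fixed rule.
\begin{enumerate}[(E1)]
\item List a maximal family of cliques $K$ with $K\cap W=f$ which are pairwise disjoint outside $f$. These cliques are \emph{fresh}.
\item While $f$ lies in a non-redundant clique $K$, list one. It is an \emph{anomaly}, and its \emph{excess} is $|K\cap W|-k\ge1$, measured before $K$ is added.
\end{enumerate}
Finally, we record one link on each fresh clique which has a twin. The fresh cliques form a forest, whose trees start at the roots and at the edges added by anomalies.

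Let $c_0:=1/2$ if $r$ is large, and let $c_0=c_0(r_0)>0$ be sufficiently small otherwise. We abort as soon as the total excess exceeds $C_1:=b/c_0$ or $C_1$ links have been recorded. On $\cG$ we always have $|F|\le\exp(L^{0.88})$.

\begin{lemma}\label{lem:dom}
Every outcome compatible with $\cG$ has probability at most $1+n^{-c}$ times its probability in an auxiliary process, which may be killed at any step, with the following properties. The family sizes in {\rm(E1)} are read from independent copies of $\cT$, one for each tree of the forest. Given the past, the next step is an anomaly of excess $x$ with probability at most $n^{-c_0x}$, and a link with probability at most $n^{-c_0}$.
\end{lemma}

\begin{proof}
If a given outcome occurs, then all edges of its cliques and links are present. By maximality in (E1), the event of Fact~\ref{fact:janson} also holds, where $J$ is the set of processed edges and $W$ is the final vertex set, links included. So the probability is at most $1+n^{-c}$ times a product of step weights. A step adding $j$ new edges has weight $p^j$, with an extra factor $e^{-\mu}$ in (E1). We bound the total weight of the options at each step.

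The families of size $j$ in (E1) have total weight at most $e^{-\mu}\mu^j/j!$. Now consider anomalies $K$ with $|K\cap W|=i$. For small $r$ their total weight is at most $|W|^im_i$ if $i<r$, and at most $|W|^rp$ if $i=r$. Both are at most $n^{-c_0r}$.

For large $r$ we use the following observation.
\begin{itemize}
\item[$(*)$] An edge of $F$ inside a vertex set $I$ is a root, or was added by an anomaly, or was added by a fresh clique which introduced a vertex of $I$.
\end{itemize}
By (b), $K$ meets each listed clique in at most $b$ vertices. So by $(*)$ it contains at most $(i+C_1+2)b^k\le C'(i-k)$ edges of $F$, where $C'=C'(k)$. As $p^{-C'}\le n^{2C'/r}\le n^{1/4}$, the total weight is at most
\[
|W|^{i-k}\binom{n-i}{r-i}p^{q-C'(i-k)}\le\mu\big(|W|rp^{-C'}/n\big)^{i-k}\le n^{-(i-k)/2}.
\]
For a link $(u,S)$ on a fresh clique $K$, all but $k+1$ vertices of $S\cup\{u\}$ were introduced by $K$. Every other listed clique, and every earlier link, meets $S\cup\{u\}$ in at most $b+2$ vertices. By $(*)$, the number of edges of the link that are already present is bounded in terms of $k$. Hence links have total weight at most $n^{-1/2}$, by~\eqref{eq:link}.

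The auxiliary process takes each option with probability equal to its weight. In (E1) it draws the Poisson size first, and is killed with the unused probability. At the other steps it moves on with the unused probability, which is at least $1-3n^{-c_0}$. There are $n^{o(1)}$ steps, so the lemma follows.
\end{proof}

Consequently the probability that $\cG$ holds and the exploration aborts is at most $n^{-b+o(1)}$. Suppose that $\cG$ holds and it does not abort. Let $\cL$ consist of the listed cliques and, if $r$ is small, all cliques whose edges lie in $F$.

\begin{fact}\label{fact:tame}
All but $O(1)$ cliques of $\cL$ are fresh, and all are fresh if there is no anomaly. The incidence graph of $\cL$ has cycle rank $O(1)$, and $O(1)$ listed cliques have twins. Every clique containing a processed edge is in $\cL$ or is a twin of a listed clique.
\end{fact}

\begin{proof}
Let $r$ be small, let $Y$ be the union of the anomalies, and let $K\in\cL$ be unlisted, with last-introduced vertex $u$. If $u$ is in a root, then $K$ lies in the union of the roots, which requires an anomaly. Otherwise let $K(u)$ be the clique which introduced $u$. Each edge of $K$ containing $u$ lies in $K(u)$ or in an anomaly. As $K\ne K(u)$, we get $u\in Y$ and $K\subseteq Y\cup K(u)$. This leaves $O(1)$ possibilities for $K$.

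For any $r$, each fresh clique is attached along one old edge, and each other clique of $\cL$ along $O(1)$ old edges. This bounds the cycle rank. The remaining assertions are immediate from the definitions.
\end{proof}

\subsection{Proofs of the structure lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:codeg}]
Explore to depth $1$ from each edge. By Fact~\ref{fact:tame} and (c), all but $O(r^b)$ cliques containing the root are fresh. There are at most $1000k\mu$ fresh cliques, and at most one contains any given further vertex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By Lemma~\ref{lem:dom}, with probability $1-n^{-c}$ the event $\cG$ holds and there is no anomaly and no link. Then the balls coincide with the forest. On this event, each shape has probability at most $1+n^{-c}$ times its probability under independent copies of $\cT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:girth}]
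Explore to depth $3\rho$ from each edge. We may assume that $\cG$ holds and that no exploration aborts. Fix a root and let $U$ be its $\rho$-ball in $\cH$. Every clique of $\cK^\circ$ containing an edge at $\cK^\circ$-distance less than $3\rho$ from the root lies in $\cL$.

We first show that $U$ contains $O(1)$ damaged edges. A clique $K\in\cL\setminus\cH$ has $O(1)$ edges in $U$, since $U$ is connected and $\cL$ has bounded cycle rank. By maximality of $\cH$, each $K\in\cK^\circ\setminus\cH$ meeting $U$ closes a cycle of length at most $\rho$ with $\cH$. These cycles lie in $\cL$ and are linearly independent, so there are $O(1)$ such $K$. Any clique outside $\cK^\circ$ meeting $U$ lies in $K^+$ for one of the $O(1)$ listed cliques $K$ with twins. Only $O(1)$ vertices of $K^+$ were not introduced by $K$, and each other listed clique meets $K^+$ in at most $2b$ vertices. So by $(*)$, only $O(1)$ edges of $F$ lie in $K^+$ but not in $K$. This proves the claim.

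It also follows that the degree of the root in $\cH$ is within $O(1)$ of its number of fresh cliques. By Lemma~\ref{lem:dom}, this number is below $2\delta\mu$ with probability at most $2e^{-(1-\eps/10)\mu}$. Summing over the possible roots gives (H1).

For (H2), consider flagged edges in the $(\rho/2)$-ball of the root with pairwise distances greater than $20R$. Discard the $O(1)$ of them which are within distance $6R$ of the root, of a damaged edge, or of a non-fresh clique of $\cH$. Around each remaining edge $f$, the family $\cH$ coincides with the forest. Let $f'$ be the ancestor $R$ generations above $f$. The first $2R$ generations below $f'$ contain the $R$-ball of $f$, and these subtrees are disjoint for different $f$.

Put $D:=2000kq\mu$. Each such subtree has an edge in generation $R$ whose $R$-ball has property $\cB$ and has at most $D^R$ edges on its boundary. By the mass transport principle for the unimodular tree $\cT$ (see~\cite{AL}), this has probability at most $D^R\exp(-L^{0.9})$ in $\cT$. In the auxiliary process, disjoint subtrees at given positions are independent, and there are at most $\exp(L^{0.88})$ positions. So $j$ such subtrees exist with probability at most $2\exp(-jL^{0.9}/2)$. Taking $j=CL^{0.1}$ and a union bound over roots completes the proof.
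\end{proof}

\section{Solving the problem on the tree}\label{sec:tree}

In this section $p$ is moderate, $\nu:=(q-1)\mu$ and $H:=\log\nu$. Note that $H\to\infty$ and $H=O(\log\mu)$ in all our applications. We use Bernstein's inequality in the following form. If $Y$ is a centred compound Poisson variable with variance at most $V$ and jumps of size at most $J$, then
\begin{equation}\label{eq:bern}
\Prob(|Y|\ge x)\le2e^{-x^2/(2V+Jx)}\quad\text{and}\quad\norm Y_{(s)}\le C(\sqrt{sV}+sJ)\quad(s\ge2).
\end{equation}

\subsection{The recursion}

Fix a smooth function $\psi:\R\to[0,H]$ which vanishes on $(-\infty,0]$, has $0\le\psi'\le1$, satisfies $\psi(z)\ge z-\eta$ for $z\le H-1$, and has its first four derivatives bounded by $C$. Let $Z$ be standard normal. Let $\zeta\in\{0,1\}$ be independent of $Z$, and let $a>0$ satisfy
\[
\kappa:=a^2\nu\le2-\eps.
\]
Put $g(v):=\E(2\eta+\zeta\psi(\sqrt vZ))^2$ and $\sigma^2:=1-\kappa g(1)$. Since $\psi(z)\le\max\{z,0\}$, we have $g(1)\le\frac12+2\eta$, and so $\sigma^2\ge\eps/4$. Define a random sequence recursively by
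\begin{equation}\label{eq:rec}
h^0:=Z,\qquad x^i:=2\eta+\zeta\psi(h^i),\qquad h^{i+1}:=\sigma Z-a\Big(\sum_{j=1}^{M}x_j^i-\nu\E x^i\Big).
\end{equation}
Here $M\sim\mathrm{Poisson}(\nu)$, the sequences $(x^i_j)_{i\ge0}$ are copies of $(x^i)_{i\ge0}$, and these are independent of each other and of $Z$ and $\zeta$.

\begin{lemma}\label{lem:rec}
For all $i$ we have $\E(h^i)^2=1+O(H^4/\sqrt\nu)$ and $\E\psi'(h^i)=\E\psi'(Z)+O(H^4/\sqrt\nu)$. Moreover, there is $1\le t\le CH$ with $\E(x^t-x^{t-1})^2\le H^4/\nu$.
\end{lemma}

\begin{proof}
Let $v_i:=\E(h^i)^2$. Lindeberg's replacement argument gives
\[
|\E\phi(h^i)-\E\phi(\sqrt{v_i}Z)|\le C\norm{\phi'''}_\infty H^3/\sqrt\nu
\]
for smooth $\phi$. Hence $v_{i+1}=\sigma^2+\kappa g(v_i)+O(H^4/\sqrt\nu)$. For $v\ge1/4$ we have $0\le g'(v)\le\frac12+2\eta$, so $\kappa g'(v)\le1-\eps/4$. As $v_0=1$, the first two assertions follow by induction.

Let $\Delta_i^2:=\E(x^i-x^{i-1})^2$, so that $\Delta_1\le H$. For $i\ge1$ write $h^i=\sigma Z+S$ and $D:=h^{i+1}-h^i$. Then $(S,D)$ is a centred compound Poisson vector independent of $Z$, and $\E D^2=\kappa\Delta_i^2$. With $\Phi$ the normal distribution function,
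\[
\Delta_{i+1}^2\le\int_0^1\E\big[D^2\psi'(h^i+uD)^2\big]\,du\le\int_0^1\E\big[D^2\Phi((S+uD)/\sigma)\big]\,du.
\]
Suppose $\Delta_i\ge H^2/\sqrt\nu$. Then the vector $(D/(\sqrt\kappa\Delta_i),\,S+uD)$ has bounded variances and jumps of size $O(1/H)$. It is therefore asymptotically a centred Gaussian vector with bounded fourth moments, uniformly in $i$ and $u$. Such a vector is symmetric and $\Phi(x)+\Phi(-x)=1$, so
\[
\Delta_{i+1}^2\le(\tfrac12+o(1))\kappa\Delta_i^2\le(1-\eps/4)\Delta_i^2.
\]
Thus $\Delta_t\le H^2/\sqrt\nu$ for some $t=O(H)$.
\end{proof}

\subsection{Spreading a discrepancy}

The next construction is a non-backtracking version of the discrepancy spreading in~\cite{MS,JS}. Let $T\in\mathbb N$, and take a family of cliques with incidence matrix $B$, degrees at least $2$, and no cycle of length at most $2T+2$. For each path $f_0,K_1,f_1,\dots,K_j,f_j$ with $1\le j\le T$, set
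\[
P(K_j,f_0):=\frac1{d(f_0)}\prod_{i=1}^{j-1}\frac{-1}{d(f_i)-1},
\]
and if $j=T$ set $Q(f_T,f_0):=-P(K_T,f_0)$. All other entries of $P$ and $Q$ are zero.

\begin{fact}\label{fact:solver}
We have $BP=I-Q$ and $\sum_e|P(K,e)|\le2q^T$. Furthermore,
\[
\sum_eP(K,e)^2\le\sum_{j=1}^T\max\frac1{d(f_0)}\prod_{i=0}^{j-1}\frac q{d(f_i)-1},\qquad
\sum_eQ(f,e)^2\le\max\frac{d(f)}{d(f_0)}\prod_{i=0}^{T-1}\frac q{d(f_i)-1},
\]
where the maxima are over paths with $K_j=K$ and with $f_T=f$, respectively.
\end{fact}

\begin{proof}
In column $f_0$ of $BP$, the entry at $f_0$ is $1$. At $f_j$ with $1\le j<T$, the $d(f_j)-1$ onward cliques cancel $K_j$. This gives the identity. Now build a path backwards from $K=K_j$ by uniformly random choices. A given path has probability at least $q^{-j}\prod_{i=1}^{j-1}(d(f_i)-1)^{-1}$. Each sum is at most the largest ratio of a term to the probability of its path, summed over $j$. The same argument applies from $f$, with an extra factor $1/d(f)$ in the probability.
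\end{proof}

\subsection{A local rule for the weights}

\begin{lemma}\label{lem:rule}
Suppose $\mu\ge\max\{L,(1+\eps)2q\}$ and let $T:=L^{0.7}$. There is a rule giving each clique of a marked incidence tree a weight that depends only on the part of the tree within distance $2T$. With probability at least $1-\exp(-L^{0.9})$, the root of $\cT$ is \emph{satisfied}: its cliques have weights in $[c/\mu,CH/\mu]$, and these sum to $1\pm e^{-T/10}$.
\end{lemma}

\begin{proof}
Mark each clique with a standard normal $Z_K$ and an independent $\zeta_K\in\{0,1\}$, where $\Prob(\zeta_K=0)=\eta$. Call $K$ \emph{frozen} if $\zeta_K=0$ and \emph{active} otherwise, and let $d^*(e)$ count the frozen cliques containing $e$. Define $a$ by $1/a=(1-\eta)\mu\E\psi'(Z)$. Since $\E\psi'(Z)=\E Z\psi(Z)\ge\frac12-\eta$, we have $\kappa\le(4+O(\eta))q/\mu\le2-\eps$, where the implied constant is absolute.

\emph{Step 1: message passing.} For $e\in K$ put $h^0_{K\to e}:=Z_K$ and $x^i_{K\to e}:=2\eta+\zeta_K\psi(h^i_{K\to e})$, and
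\[
y^{i+1}_{e\to K}:=-a\Big(\sum_{K'\ni e,\,K'\ne K}x^i_{K'\to e}-\mu\E x^i\Big),\qquad
h^{i+1}_{K\to e}:=\sigma Z_K+\sum_{f\in K\setminus\{e\}}y^{i+1}_{f\to K}.
\]
The messages sent to $o$ by its cliques are independent copies of~\eqref{eq:rec}. With $t$ from Lemma~\ref{lem:rec}, set
\[
u_K:=2\eta+\zeta_K\psi\Big(\sigma Z_K+\sum_{e\in K}y^t_{e\to K}\Big)\qquad\text{and}\qquad S_e:=\sum_{K\ni e}u_K.
\]
Let $y:=-a(\sum_{K\ni o}x^{t-1}_{K\to o}-\mu\E x^{t-1})$. For $K\ni o$, the argument of $\psi$ in $u_K$ is $h^t_{K\to o}+y+O(H/\mu)$. Taylor expansion gives
\begin{align*}
S_o-\mu\E x^t={}&\Big(\sum_{K\ni o}(x^t_{K\to o}-x^{t-1}_{K\to o})-\mu\E(x^t-x^{t-1})\Big)\\
&+y\Big(\sum_{K\ni o}\zeta_K\psi'(h^t_{K\to o})-\frac1a\Big)+O\big(d(o)(y^2+H/\mu)\big).
\end{align*}
Let $2\le s\le4\mu$, and apply~\eqref{eq:bern} and Lemma~\ref{lem:rec}. The first bracket has $s$-norm $O(H^2s)$ and the second has $s$-norm $O(H^4\sqrt{s\mu})$. Also $\norm y_{(s)}=O(H\sqrt{s/\mu})$ and $\norm{d(o)}_{(s)}=O(\mu)$. Put $\Lambda:=\E[S_o\mid d^*(o)\ge1]$. By H\"older's inequality, $\Lambda=\Theta(\mu)$ and
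\begin{equation}\label{eq:S}
\norm{S_o-\Lambda}_{(s)}=O(H^5s)\qquad(2\le s\le\mu).
\end{equation}

\emph{Step 2: linear correction.} Let $X_e:=(S_e-\Lambda)/d^*(e)$, and for frozen $K$ put $u'_K:=-\sum_{e\in K}X_e$. Here and below, terms with a zero denominator are taken to be zero. If $d^*(e)\ge1$, then this correction changes the total at $e$ to $\Lambda+\xi_e$, where
\[
\xi_e:=-\sum_{K\ni e\text{ frozen}}\ \sum_{f\in K\setminus\{e\}}X_f.
\]
Let $P,Q$ be the matrices of Fact~\ref{fact:solver} for the active cliques, and put $u'_K:=-(P\xi)_K$ for active $K$. The weight of $K$ is $(u_K+u'_K)/\Lambda$.

\emph{Step 3: analysis.} Let $\mathcal A$ be the component of $o$ formed by active cliques. Condition on $\mathcal A$, its marks, and the numbers $d^*(e)$ for $e\in\mathcal A$. Except with probability $(2q\mu)^{T+2}e^{-c\mu}\le e^{-c\mu/2}$, every edge of $\mathcal A$ within distance $T+1$ of $o$ has active degree in $[0.7\mu+1,2\mu]$ and has $1\le d^*(e)\le2\mu$. Assume this. Then the weights at $o$ sum to $1+(Q\xi)_o/\Lambda$.

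Frozen cliques send the constant message $2\eta$. Hence $X_f$ depends only on the marked active component of $f$ and on the values of $d^*$ there. So the variables $X_f$, for children $f$ of frozen cliques attached to $\mathcal A$, are conditionally independent. Their common law is that of $X_o$ biased by $d^*(o)$. By the choice of $\Lambda$, this law has mean zero.

For $2\le s\le\mu^{0.95}$ we have $\norm{1/d^*(o)}_{(4s)}=O(1/\mu)$. So by~\eqref{eq:S} and Cauchy--Schwarz, both $X_o$ and $X_f$ have $s$-norm $O(H^5s/\mu)$. Symmetrising and comparing moments with exponential variables, we obtain for even $s$ in this range
\begin{equation}\label{eq:lin}
\Big\|\sum_f\alpha_fX_f\Big\|_{(s)}\le\frac{CH^5}\mu\big(\sqrt s\,\norm\alpha_2+s\norm\alpha_\infty\big).
\end{equation}
Take $s$ to be about $2\mu^{0.9}$. Since $q/(0.7\mu)\le5/7$, Fact~\ref{fact:solver} gives $\sum_eP(K,e)^2=O(1/\mu)$ for active $K\ni o$, and $\sum_eQ(o,e)^2=O((5/7)^T)$. Each $\xi_e$ has at most $2q\mu$ terms.

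Thus for every $K\ni o$, the correction $u'_K$ is a sum as in~\eqref{eq:lin} with $\norm\alpha_2^2=O(\mu)$ and $\norm\alpha_\infty\le1$, apart from the term $-X_o$ when $K$ is frozen. Both this sum and $X_o$ have $s$-norm $o(1)$. Likewise $\norm{(Q\xi)_o}_{(s)}\le\mu(5/7)^{T/2}$. By Markov's inequality, except with probability $O(\mu e^{-s})$, we have $|u'_K|\le\eta$ for all $K\ni o$ and $|(Q\xi)_o|\le e^{-T/10}$. As $2\eta\le u_K\le H+2\eta$, the root is then satisfied.
\end{proof}

\section{From the tree to the random hypergraph}\label{sec:transfer}

\subsection{The dual certificate}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Here $q\ge L/4$ and $H=\Theta(\log q)$. Use~\eqref{eq:rec} with $\zeta=1$ and $a=1/(q-1)$, so that $\kappa=\mu/(q-1)\le2-\eps$. Mark each edge with a normal variable $Z_e$ of mean zero and variance $1/(q-1)$. In any family of cliques, put $h^0_{K\to e}:=\sum_{f\in K\setminus\{e\}}Z_f$ and $x^i_{K\to e}:=2\eta+\psi(h^i_{K\to e})$, and
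\[
y^{i+1}_{e\to K}:=\sigma Z_e-a\Big(\sum_{K'\ni e,\,K'\ne K}x^i_{K'\to e}-\mu\E x^i\Big),\qquad
h^{i+1}_{K\to e}:=\sum_{f\in K\setminus\{e\}}y^{i+1}_{f\to K}.
\]
With $t$ from Lemma~\ref{lem:rec}, let $y_e:=y^{t+1}_{e\to K}-ax^t_{K\to e}$. This does not depend on $K$, and the resulting formula also defines $y_e$ when $e$ lies in no clique. Summing over $e\in K$ gives
\[
y(K)=a\sum_{e\in K}\big(h^{t+1}_{K\to e}-x^t_{K\to e}\big).
\]
Hence $y(K)\le-\eta/2$ provided that, for all $e\in K$, we have $h^t_{K\to e}\le H-1$ and $h^{t+1}_{K\to e}-h^t_{K\to e}\le\eta/2$.

Call $e$ \emph{faulty} if $|y_e|>1$ or $e$ lies in a clique with $y(K)>-\eta/2$. Let $z_e:=2q$ if $e$ is faulty, and $z_e:=-y_e-\eta/(2q)$ otherwise. Then $z(K)\ge0$ for every clique $K$.

In $\cT$, for a typical clique $K\ni o$ and any $e\in K$, the messages from $K$ to $e$ have the law~\eqref{eq:rec}. This is because the other cliques at $o$ again form a Poisson family. Also $y_o$ has mean zero and variance $O(1/q)$, and its compound Poisson part has jumps of size $O(H/q)$. By~\eqref{eq:bern} and Lemma~\ref{lem:rec}, the root is faulty with probability $O(q\mu e^{-cH^2})=o(q^{-3})$. It follows that $\E z_o\le-\eta/(3q)$.

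Now $z_e$ is bounded by $2q$ and is determined by the marked $\rho$-ball of $e$. By Lemma~\ref{lem:limit}, the sum $\sum_{e\in E(G)}z_e$ has mean at most $-\eta N/(4q)$ and variance $O(q^2N^2n^{-c})$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Repairing the weights}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Let $T:=L^{0.7}$. The $3T$-balls of $\cH$ are trees, so we may weight $\cH$ by the rule of Lemma~\ref{lem:rule}. Call an edge \emph{bad} if it is damaged or not satisfied. Assume the conclusions of Lemmas~\ref{lem:codeg} and~\ref{lem:girth}, where $R=3T$ and $\cB$ is the property that the root is not satisfied. Give each clique outside $\cH$ weight $1/(10\Gamma\mu)$. These cliques contribute at most $1/10$ to any edge, and contribute only to bad edges.

Let $\mathcal X$ be the set of edges at $\cH$-distance less than $T$ from a bad edge. We claim that the incidence graph between $\mathcal X$ and $\cH$ is a forest. Any cycle in it has length greater than $\rho$, and so contains a geodesic path of length $\rho/4$. Choose a bad edge close to every $100T$-th edge of this path. This gives $\Omega(L^{0.15})$ flagged edges which contradict (H2).

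Root each component at an edge and work downwards. Each $f\in\mathcal X$ has at most one parent clique and at least $\delta\mu-1$ child cliques. If $f$ is bad, give all its child cliques the same weight, chosen so that the total at $f$ is exactly $1$. If $f$ is not bad and the weight of its parent clique has changed by $\Delta$, subtract $\Delta/(d(f)-1)$ from each child clique. This leaves the total at $f$ unchanged.

We check by induction that all new weights lie between $\Omega(1/\mu)$ and $O(H/\mu)$. For the children of a bad edge, this follows from (H1). If $f$ is satisfied, then its cliques started in this range, so $\Delta=O(H/\mu)$ and its children change by only $O(H/\mu^2)$.

Finally, let $g\notin\mathcal X$, and suppose that a clique containing $g$ has been changed. The change came from a bad edge at distance at least $T$ from $g$. On its way it was divided by at least $\delta\mu-1$ at each of at least $T-1$ edges. So the total at $g$ changes by at most $2^{-T}$. Every edge now has total $1\pm2e^{-T/10}$, as required.
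\end{proof}

\section{Expansion}\label{sec:exp}

We use three standard tools. The first is the matrix Freedman inequality~\cite{Tropp}. Let $(M_i)_{i\le m}$ be a martingale of symmetric $d\times d$ matrices with $M_0=0$ and increments of norm at most $J$. Then
\begin{equation}\label{eq:freedman}
\Prob\Big(\norm{M_m}\ge x\text{ and }\Big\|\sum_i\E_{i-1}(M_i-M_{i-1})^2\Big\|\le V\Big)\le2de^{-x^2/(2V+Jx)}.
\end{equation}
The second is the dual form of Doob's maximal inequality: for $Y_i\ge0$, a filtration $(\cF_i)$ and $s\ge1$,
\begin{equation}\label{eq:doob}
\Big\|\sum_i\E[Y_i\mid\cF_i]\Big\|_{(s)}\le s\Big\|\sum_iY_i\Big\|_{(s)}.
\end{equation}
The third combines symmetrisation and contraction~\cite[Lemma~6.3 and Theorem~4.12]{LT}. For independent $\chi_i\in\{0,1\}$, independent uniform signs $\epsilon_i$, a bounded set $\mathcal Z\subseteq\R^m$ and $s\ge1$,
\begin{equation}\label{eq:contr}
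\Big\|\sup_{z\in\mathcal Z}\Big|\sum_i(\chi_i-\E\chi_i)|z_i|\Big|\Big\|_{(s)}\le4\Big\|\sup_{z\in\mathcal Z}\Big|\sum_i\epsilon_iz_i\Big|\Big\|_{(s)}.
\end{equation}

\subsection{A denser random hypergraph}

\begin{lemma}\label{lem:dense}
Suppose $\mu=\exp(L^{0.55})$. With probability at least $1-n^{-4}$, every edge lies in at most $2\mu$ cliques and $\norm{B^\top z}_1\ge\mu\exp(-L^{0.5})\norm z_1$ for all $z\in\R^{E(G)}$.
\end{lemma}

\begin{proof}
Let $M^*$ be the matrix indexed by $\binom{[n]}k$ whose $(e,f)$ entry is the number of $r$-sets containing $e\cup f$, divided by $\binom{n-k}{r-k}$. Its eigenvalues are
\[
\lambda_j=\binom{r-j}{k-j}\binom{n-k-j}{r-k}\Big/\binom{n-k}{r-k}\qquad(0\le j\le k),
\]
see~\cite{Wilson2}. They decrease from $\lambda_0=q$ to $\lambda_k=1-O(r/n)$. Write $BB^\top=A_1+A_2$, where $A_1$ is the diagonal part. Let $\bar A_1:=\mu I$, and let $\bar A_2$ be the restriction of $(\mu/p)(M^*-I)$ to $E(G)$.

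\emph{Step 1: $\norm{A_i-\bar A_i}\le\mu^{0.61}$ for $i=1,2$.} Let $E_1$ contain each $k$-set independently with probability $1/q$. Suppose that an $r$-set $K$ contains exactly $i$ members of $E_1$, namely $e$, or $e$ and $f$. Let $U_K$ be the matrix with a $1$ in position $(e,e)$, or in positions $(e,f)$ and $(f,e)$, and zeros elsewhere. For all other $K$ let $U_K:=0$. Put $X:=\sum_{K\in\cK}U_K$ and $X_0:=\E[X\mid E_1,\,E(G)\cap E_1]$. Then
\begin{equation}\label{eq:decouple}
\E[X-X_0\mid G]=q^{-i}(1-1/q)^{q-i}(A_i-\bar A_i).
\end{equation}

Starting from $X_0$, expose the $k$-sets $g\notin E_1$ in a fixed order, and let $\cF_g$ denote the information available just before $g$. The martingale increments are $(\one_{g\in E(G)}-p)\hat X_g$, where $\hat X_g$ is non-negative and $\cF_g$-measurable. The row sum of $p\hat X_g$ at $e\ne g$ is at most $\E[Y_{e,g}\mid\cF_g]$, where $Y_{e,g}$ counts the cliques containing $e$ and $g$. The row of $g$ itself is zero.

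Let $\mathcal E$ be the event that the conclusion of Lemma~\ref{lem:codeg} fails. By Fact~\ref{fact:overlap}, $\E|\cK|^2\le n^k\mu\sum_j\binom rjm_j\le n^{2k+1}$. So by Cauchy--Schwarz and Doob's inequality, $\E[|\cK|\one_{\mathcal E}\mid\cF_g]\le n^{-k-1}$ for all $g$, except with probability $n^{-40k}$. Outside $\mathcal E$ we have $Y_{e,g}\le\Gamma\one_{g\in E(G)}$ and $\sum_{g\ne e}Y_{e,g}\le q\Gamma\mu$.

The first of these bounds shows that every $\hat X_g$ has row sums at most $2\Gamma$. The second, with~\eqref{eq:doob} for $s=100kL$, shows that $\sum_gp\hat X_g^2$ has row sums at most $\Gamma^3\mu$. Both statements hold except with probability $2n^{-40k}$. We apply~\eqref{eq:freedman}, stopping before the first increment for which the first statement fails. This gives $\Prob(\norm{X-X_0}\ge\mu^{0.6})\le3n^{-40k}$.

As $\norm X\le|\cK|$, Cauchy--Schwarz and Markov's inequality now give $\E[\norm{X-X_0}\mid G]\le\mu^{0.6}+1$, except with probability $n^{-10k}$. Step 1 follows from~\eqref{eq:decouple}. The case $i=1$ gives the degree bound.

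\emph{Step 2: the spectrum.} The matrix $Y:=M^*-\lambda_kI$ is positive semidefinite, and its diagonal entries equal $1-\lambda_k\le pn^{-1/3}$. The non-zero eigenvalues of the restriction of $Y/p$ to $E(G)$ are those of
\[
\sum_{e\in E(G)}p^{-1}Y^{1/2}\one_e\one_e^\top Y^{1/2}.
\]
This is a sum of independent positive semidefinite matrices, each of norm at most $n^{-1/3}$, and its mean is $Y$. By~\eqref{eq:freedman}, it is within $n^{-1/7}$ of $Y$ except with probability $n^{-10}$. Together with Step 1, this shows that every eigenvalue of $M:=BB^\top/\mu$ is within $\mu^{-1/3}$ of some $\lambda_j$.

\emph{Step 3: passing to $\ell^1$.} Let $\phi(x):=\prod_{j=0}^k(1-x/\lambda_j)$ and $m:=\lceil4kL^{0.45}\rceil$. Then $\norm{\phi(M)}\le\mu^{-1/4}$, so $\phi(M)^m$ has spectral norm at most $n^{-k}$, and hence $\ell^1$ operator norm at most $1/2$. Write $1-\phi(x)^m=x\,\pi(x)$ for a polynomial $\pi$. Since $M$ has $\ell^1$ operator norm at most $2q$, that of $\pi(M)$ is at most $(1+4q)^{(k+1)m}=\exp(O(L^{0.46}))$. Therefore
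\[
\tfrac12\norm z_1\le\norm{\pi(M)Mz}_1\le\exp(O(L^{0.46}))\,\frac q\mu\norm{B^\top z}_1.\qedhere
\]
\end{proof}

\subsection{Sprinkling}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Let $p_0<p<p'$ correspond to $\mu_0:=(1-\eps/10)\mu$ and $\mu':=\exp(L^{0.55})$. Couple the random $k$-graphs $G_0\subseteq G\subseteq G'$ in the usual way. Steps 1 and 2 describe properties of $(G_0,G')$ which hold with probability $1-O(\theta)$. We assume throughout that $G'$ satisfies Lemmas~\ref{lem:codeg} and~\ref{lem:dense}.

\emph{Step 1: a reservoir of cliques.} Call a clique of $G'$ \emph{heavy} if more than $j_0:=L^{0.56}$ of its edges lie outside $G_0$. Given $G'$, each edge lies outside $G_0$ independently with probability $1-p_0/p'\le L^{0.55}/(q-1)$. If an edge lies in more than $Lr\Gamma$ heavy cliques, then $L$ of them are pairwise disjoint outside it. This happens for some edge with probability at most $n^k(2\mu'e^{-j_0})^L\le n^{-4}$. So the family $\mathcal R$ of cliques of $G'$ which are not heavy satisfies
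\[
\sum_{K\in\mathcal R}|z(K)|\ge\big(\mu'e^{-L^{0.5}}-Lr\Gamma\big)\norm z_1\ge\norm z_1\qquad\text{for all }z\in\R^{E(G')}.
\]
Given $(G_0,G')$, the edges of $G'\setminus G_0$ lie in $G$ independently, each with probability
\[
\frac{p-p_0}{p'-p_0}\ge\frac\eps{10q}(\mu')^{-1/(q-1)}.
\]
Hence each $K\in\mathcal R$ lies in $G$ with probability at least $(\eps/10q)^{j_0}(\mu')^{-2}\ge\exp(-L^{0.58})$.

\emph{Step 2: almost-null vectors.} Let $T:=L^{0.6}$. Apply Lemma~\ref{lem:girth} to $G_0$, with $R=1$ and with $\cB$ the property that the root has degree less than $0.7\mu+1$. Let $P,Q$ be the matrices of Fact~\ref{fact:solver} for the resulting family. By (H2), each path of length $T$ has $O(L^{0.1})$ edges with property $\cB$. By (H1), each of these contributes a factor $q/(d(f_i)-1)=O(1)$, while all other edges contribute at most $5/7$. So every row of $Q$ has Euclidean norm at most $e^{-T/10}$.

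By Fact~\ref{fact:janson}, except with probability $2\mu'Ne^{-\mu_0}$, each edge $g$ of $G'\setminus G_0$ lies in a clique $K_g$ of $G_0+g$. Extend each $v\in\R^{E(G_0)}$ to $\mathsf Ev\in\R^{E(G')}$ by requiring $(\mathsf Ev)(K_g)=0$ for all such $g$. The matrix $\mathsf E$ has absolute row sums at most $q$ and absolute column sums at most $3\mu'$. In particular $\norm{\mathsf E}\le\mu'$.

For $y\in\R^{E(G)}$, let $y_0$ be its restriction to $G_0$ and put $\tilde y:=\mathsf EQ^\top y_0$. By Fact~\ref{fact:solver}, $\norm{y_0-Q^\top y_0}_1\le2q^T\norm{B^\top y}_1$. On an edge $g$ of $G\setminus G_0$, the vectors $y$ and $\mathsf Ey_0$ differ by $y(K_g)$, and $K_g$ is a clique of $G$. Therefore
\begin{equation}\label{eq:close}
\Delta:=\sum_{e\in E(G)}|y_e-\tilde y_e|\le(1+6\mu'q^T)\norm{B^\top y}_1\le\exp(L^{0.62})\norm{B^\top y}_1.
\end{equation}
If $\norm y_1\le1$, then $\tilde y$ lies in the convex hull $\mathcal Z$ of the vectors $\pm\mathsf EQ^\top\one_f$ with $f\in E(G_0)$. This set is determined by $(G_0,G')$, and its elements have Euclidean norm at most $\mu'e^{-T/10}$.

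\emph{Step 3: uniform concentration.} Fix $(G_0,G')$, and partition $\mathcal R$ greedily into at most $2q\mu'$ classes of pairwise edge-disjoint cliques. Within a class $\mathcal M$, the indicators $\chi_K:=\one_{K\subseteq G}$ are independent, and $\sum_{K\in\mathcal M}z(K)^2\le q\norm z_2^2$. Apply~\eqref{eq:contr} with $s=L$. The supremum on its right-hand side is attained at one of at most $2n^k$ extreme points, so by Khintchine's inequality that side is $O(\sqrt{qL}\,\mu'e^{-T/10})$. We sum over the classes and apply Markov's inequality. With probability at least $1-n^{-4}$,
\[
\sup_{z\in\mathcal Z}\Big|\sum_{K\in\mathcal R}(\chi_K-\E\chi_K)|z(K)|\Big|\le\exp(-L^{0.59}).
\]
Then, by Step 1, every $y$ with $\norm y_1=1$ satisfies
\[
\norm{B^\top y}_1+2\mu'\Delta\ge\sum_{K\in\mathcal R}\chi_K|\tilde y(K)|\ge\exp(-L^{0.58})(1-\Delta)-\exp(-L^{0.59}).
\]
Together with~\eqref{eq:close}, this gives $\norm{B^\top y}_1\ge\exp(-L^{0.63})$.
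\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may treat the cases below separately.

For (i), suppose first that $p$ is moderate, and put $\beta:=\exp(-L^{0.65})$. Call $G$ \emph{robust} if $B^\top y\ge0$ implies $\sum_ey_e\ge\beta\norm y_1$. If the conclusions of Lemmas~\ref{lem:approx} and~\ref{lem:exp} hold and $B^\top y\ge0$, then
\[
\sum_ey_e=\sum_Kw_Ky(K)-\langle Bw-\one,y\rangle\ge\Gamma^{-2}\norm{B^\top y}_1-\exp(-L^{0.69})\norm y_1\ge\beta\norm y_1.
\]
So $G$ is robust with probability $1-O(\theta)$. We have $\theta=o(1)$, since $\mu\ge(1+\eps)\log N$ and $N\ge n$. By Farkas' lemma, a robust $k$-graph has a fractional decomposition.

The property is not monotone, so larger $p$ need a further argument. Let $p_1<p$ correspond to $\mu_1:=100k(q+L)$, for which $\theta=O(n^{-3})$. Put $m:=\lfloor p/p_1\rfloor\le\sqrt n$. Give each edge of $G$ at most one colour from $[m]$, independently, using each colour with probability $p_1/p$. Each colour class $G_i$ is distributed as $G^{(k)}(n,p_1)$, so all of them are robust with probability at least $1-n^{-2}$. Hence w.h.p.\ $G$ is such that they are all robust with conditional probability at least $1-1/n$. For such $G$ and any $y$ with $B^\top y\ge0$, averaging over colourings gives
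\[
\frac{mp_1}p\sum_ey_e=\E\sum_{i}\sum_{e\in E(G_i)}y_e\ge\Big(\beta\,\frac{mp_1}p-\frac2n\Big)\norm y_1\ge0,
\]
since $mp_1/p\ge1/2$. This proves (i).

For (ii), suppose first that $\mu\le(1-\eps)\log N$. By Harris' inequality, a given $k$-set is an edge lying in no clique with probability at least $(1-o(1))pe^{-\mu}$. By Fact~\ref{fact:janson}, two given $k$-sets are both such edges with probability at most $(1+o(1))p^2e^{-2\mu}$. As $Ne^{-\mu}\ge N^\eps\to\infty$, Chebyshev's inequality shows that w.h.p.\ some edge lies in no clique. Otherwise we have $(1-\eps)\log N<\mu\le(1-\eps)2q$. Then $p$ is moderate, and Lemma~\ref{lem:dual} applies.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves open the range $r>\exp((\log n)^{1/100})$, which is relevant only when $p$ is extremely close to $1$. We have not optimised the exponent $1/100$. However, our argument needs balls of growing radius to contain $n^{o(1)}$ edges, so it does not reach $r=n^{\Omega(1)}$. We expect the threshold $\mu\sim2\binom rk$ to persist at least for $r\le n^c$ with $c$ small.

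We also do not determine the width of the transition when $\binom rk/\log n\to\infty$. In Wendel's theorem the window contains $\Theta(\sqrt N)$ vectors. It would be interesting to know whether the difference between the number of cliques and twice the number of edges governs fractional decomposability on this scale.

\begin{thebibliography}{99}
\bibitem{AK} H.~Acan and J.~Kahn, \emph{Disproof of a packing conjecture of Alon and Spencer}, arXiv:1706.01866.
\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.
\bibitem{BLM} M.~Bayati, M.~Lelarge, and A.~Montanari, \emph{Universality in polytope phase transitions and message passing algorithms}, Ann. Appl. Probab. \textbf{25} (2015), 753--822.
\bibitem{CP} M.~B.~Cohen and R.~Peng, \emph{$\ell_p$ row sampling by Lewis weights}, Proc. STOC 2015, 183--192.
\bibitem{DKP} M.~Delcourt, T.~Kelly, and L.~Postle, \emph{Clique decompositions in random graphs via refined absorption}, arXiv:2402.17857.
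\bibitem{DP} M.~Delcourt and L.~Postle, \emph{A proof of Nash-Williams' conjecture}, arXiv:2606.11178.
\bibitem{DMM} D.~L.~Donoho, A.~Maleki, and A.~Montanari, \emph{Message passing algorithms for compressed sensing}, arXiv:0907.3574.
\bibitem{GM} S.~Griffiths and L.~Mattos, \emph{Clique packings in random graphs}, arXiv:2405.00667.
\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.
\bibitem{JS} F.~Joos and Z.~Smith, \emph{Fractional clique decompositions in random hypergraphs}, arXiv:2609.29943.
\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.
\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.
\bibitem{MS} G.~Mahabaduge and M.~Simkin, \emph{On fractional triangle decompositions of random graphs}, preprint, 2025.
\bibitem{Tal} M.~Talagrand, \emph{Embedding subspaces of $L_1$ into $\ell_1^N$}, Proc. Amer. Math. Soc. \textbf{108} (1990), 363--369.
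\bibitem{Tran} T.~Tran, \emph{The threshold for fractional clique decompositions of random hypergraphs, via matrix scaling}, arXiv:2610.00924.
\bibitem{Tropp} J.~A.~Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), 262--270.
\bibitem{Wendel} J.~G.~Wendel, \emph{A problem in geometric probability}, Math. Scand. \textbf{11} (1962), 109--111.
\bibitem{Wilson} R.~M.~Wilson, \emph{An existence theory for pairwise balanced designs, III}, J. Combin. Theory Ser. A \textbf{18} (1975), 71--79.
\bibitem{Wilson2} R.~M.~Wilson, \emph{Incidence matrices of $t$-designs}, Linear Algebra Appl. \textbf{46} (1982), 73--82.
\bibitem{Yuster} R.~Yuster, \emph{Combinatorial and computational aspects of graph packing and graph decomposition}, Comput. Sci. Rev. \textbf{1} (2007), 12--26.
\end{thebibliography}

\end{document}
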